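\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Singular solutions to the two membranes problem]{Singular solutions to the two membranes problem for different operators of the same order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two membranes problem for two translation invariant nonlocal operators of the same order $2s$. For every $s\in(0,1)$, $n\ge4$ and $\gamma>0$ we construct smooth kernels comparable to that of the fractional Laplacian, and smooth forces, for which neither membrane is $C^{1,\gamma}$. Thus the $C^{1,s}$ regularity of the obstacle problem does not extend to two membranes, and no exponent larger than $1$ is valid for all kernels. When $s>1/2$ the contact force can be unbounded.
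\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that the two membranes problem for different nonlocal operators of the same order has singular solutions. The problem describes two elastic membranes $u_1\ge u_2$ which push on each other where they touch. Elsewhere each of them solves its own elliptic equation.

The case of equal operators goes back to Vergara-Caffarelli \cite{VC} and, for nonlinear equations, to Silvestre \cite{S}. There $u_1-u_2$ solves an obstacle problem. For the obstacle problem of order $2s$ the optimal regularity is $C^{1,s}$. This is due to Caffarelli, Salsa and Silvestre \cite{CSS} for the fractional Laplacian, and it was extended to homogeneous kernels in \cite{CRS,FRS}. Ros-Oton and Weidner \cite{RW} proved it for every even kernel comparable to $|y|^{-n-2s}$. In particular the exponent does not depend on the ellipticity constants.

The problem for different operators was introduced by Caffarelli, De Silva and Savin \cite{CDS}, who proved that the solutions are H\"older continuous. For translation invariant kernels of orders $2s_1<2s_2$ they showed that the solutions are classical, and that $u_1\in C^{1,s_1}$ if the first operator is the fractional Laplacian. Their argument treats the operator of lower order as a perturbation. The optimal regularity for equal orders was left open, and they pointed out its difficulty already for second order operators. Related problems for fully nonlinear operators were studied in \cite{CDV,V}.

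We answer the question for equal orders, in the class of nonlocal kernels of \cite{CDS} and in dimension $n\ge4$. One might expect $C^{1,s}$ regularity, since it holds for each of the two operators separately. We show that no $C^{1,\gamma}$ regularity holds with $\gamma>0$ depending only on $n$ and $s$. For $s>1/2$ the solutions need not even be classical.

The statement is analogous to the theorem of Nadirashvili and Vl\u adu\c t \cite{NV} for fully nonlinear equations. Our two operators act mostly on complementary factors of $\R^2\times\R^2$, and we use that small discs in the plane have logarithmic capacity. Both features appear in the singular solutions of Bellman equations constructed by Fern\'andez-Real \cite{FR}; see also \cite{ST}. The examples in these works are homogeneous. Ours is built from a configuration which reproduces itself at a much smaller scale, with only a logarithmic loss in the size of the gradient.

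We state the results in Section 2. In Section 3 we define the kernels and formulate the inductive step, from which the main theorem is deduced in Section 4. Sections 5, 6 and 7 contain the proof of the inductive step. Two auxiliary lemmas are proved in the Appendix.

\section{Main results}

\subsection{Notation}
Let $s\in(0,1)$. As in \cite{CDS}, we consider even kernels in $\R^n$ with
\begin{equation}\label{K}
\frac{\lambda}{|y|^{n+2s}}\le K(y)\le\frac{\Lambda}{|y|^{n+2s}},\qquad |\nabla K(y)|\le\frac{\Lambda}{|y|^{n+1+2s}},
\end{equation}
for some $0<\lambda\le\Lambda$. The corresponding operator and energy are
$$\cL_Ku(x)=PV\int(u(x+y)-u(x))K(y)\,dy,$$
$$\mathcal E_K(u,v)=\frac12\iint_{\R^{2n}\setminus(\mathcal CB_1\times\mathcal CB_1)}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dxdy .$$
We say that $(u_1,u_2)$ is a \emph{minimizing pair} if it minimizes
$$\sum_{i=1,2}\Big(\frac12\mathcal E_{K_i}(u_i,u_i)+\int_{B_1}f_iu_i\Big)$$
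among the pairs with $u_1\ge u_2$ in $B_1$ and the same values outside $B_1$. Then
\begin{equation}\label{EL}
\cL_{K_1}u_1=f_1-\mu,\qquad \cL_{K_2}u_2=f_2+\mu,
\end{equation}
where the \emph{contact force} $\mu\ge0$ is a measure supported in $\{u_1=u_2\}$.

\subsection{Operators of the same order -- Failure of $C^{1,\gamma}$ regularity}

\begin{thm}\label{T1}
Let $n\ge4$, $s\in(0,1)$ and $\gamma\in(0,1)$. There exist even kernels $K_1,K_2\in C^\infty(\R^n\setminus\{0\})$ which satisfy \eqref{K}, functions $f_1,f_2\in C^\infty(\R^n)$, and a bounded Lipschitz minimizing pair $(u_1,u_2)$, such that neither $u_1$ nor $u_2$ is $C^{1,\gamma}$ in any neighborhood of the origin.

Moreover, $u_1(0)=u_2(0)$, and for a sequence $\rho_j\to0$
$$u_1-u_2\ge\rho_j^{1+\gamma}\quad\mbox{on }\p B_{\rho_j}.$$
The kernels satisfy $|D^kK_i(y)|\le C_k|y|^{-n-2s-k}$ for all $k$.
\end{thm}

For $s_1<s_2$, Theorem 2.3 in \cite{CDS} gives $u_i\in C^{2s_i+\eps_0}$, so that $\mu$ is H\"older continuous. The hypothesis $s_1\ne s_2$ cannot be removed.

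\begin{cor}
Let $n\ge4$ and $s\in(\frac12,1)$. There is a minimizing pair, with kernels and forces as in Theorem \ref{T1}, such that $u_1,u_2\notin C^{2s}(B_{1/2})$ and $\mu\notin L^\infty(B_{1/2})$.
\end{cor}

Indeed, take $\gamma<2s-1$. A bounded function $u$ with $\cL_Ku$ bounded in a ball is locally $C^\alpha$ there for all $\alpha<2s$ (\cite[Proposition 7.1]{CDS}). Hence $\mu$ cannot be bounded near $0$.

In our examples $\Lambda/\lambda$ depends on $\gamma$, and the kernels are not homogeneous. The construction says nothing about $n\le3$, about homogeneous kernels, or about the local case $s=1$.

\subsection{The idea of the construction}
We write $z=(x,y)\in\R^2\times\R^2$. At each scale the first operator jumps almost only in $x$, and the second almost only in $y$. Hence $u_1$ can carry a profile $\psi(y)$ and $u_2$ a profile $-\varphi(x)$, and the contact set is close to $\{\varphi(x)+\psi(y)\le0\}$. Both profiles are nearly linear on a triangle and have steep exponential walls along its sides.

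We add finitely many jumps of small weight, which modify the gradients at seven points near $\{\varphi+\psi=0\}$. At six of these points a piece of the contact set has a tip. At a tip one membrane has a corner, which is still visible at a much smaller scale $1/T$. Further jumps carry the six corners to the seventh point and convolve them with exponentials. Such a convolution is again an exponential, whatever the exact shape of the corner. In this way the six walls reappear at scale $1/T$, and their slopes are smaller only by a power of $\log T$.

\section{The construction of the kernels}

\subsection{Constants}
Let $T$ be large, and set
$$A=\log T,\quad w=A^{-100},\quad M=A^5/w,\quad \delta=w^3,\quad L=w^{-13},\quad\sigma=w^{23},\quad r=w^{60},$$
$$R=T^{2s},\qquad \ell_0=L/T,\qquad \ell=\ell_0\sqrt R,\qquad \ell_*=A^2\ell,\qquad\langle z\rangle=1+|z|\,T^{-\frac{1+s}2}.$$
The constants $c,C$ depend only on $s$ and on the fixed geometry below, and $o(1)$ refers to $T\to\infty$. A quantity is \emph{tiny} if it is $O(T^{-c})$, and \emph{negligible} if it is $O(T^{-k})$ for every $k$. Tiny quantities, such as $\ell_*$, $1/R$ and $R/T^2$, are smaller than any fixed power of $w$. We denote by $\eta$ a standard even mollifier in $\R^4$, supported in $B_{\delta/T}$, with $\eta(0)>0$.

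\subsection{The profile}
For $x\in\R^2$ let $m(x)=x_1+x_2$, and put
$$n_1=(1,0),\quad n_2=(0,1),\quad n_3=(-1,-1),\qquad c_1=7,\quad c_2=1,\quad c_3=\tfrac{21}2,$$
$$\Pi_d=\{n_k\cdot x\le c_k+d,\ k=1,2,3\},\qquad\Psi(x)=m(x)+\sum_{k=1}^3e^{(n_k\cdot x-c_k)/w}.$$
Let $\hat n_k=n_k/|n_k|^2$. The \emph{level} $\lev(x)$ of $x\in\Pi_0$ is $m(x)$ plus the number of sides of the triangle $\Pi_0$ which contain $x$. We set $\lev=+\infty$ outside $\Pi_0$.

\subsection{One stage}
Below, $[a]$ denotes a fixed number within $1/100$ of $a$, a new one at each occurrence. We choose these finitely many \emph{free numbers} so that, together with $1$, they are linearly independent over $\mathbb Q$. The scalars $\alpha_i,\beta_{ik},\vartheta_{ik}$ and the components of $\zeta_i\in\R^2$ are parameters which range in $[-w^{1/4},w^{1/4}]$.

For $i=0,1,2,3$ let $\xi_i=[2i]$ and
$$b_i=(\xi_i,-\xi_i)+\alpha_i(1,1).$$
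A \emph{hop} $h\in\R^2$ of weight $\omega_h$ is the measure on $\R^4$ with mass $\omega_h$ at each of the points $\pm(h,0)$. The hop from $b$ to $q$ is $h=q-b$. Let $H_1$ be the sum of the following measures.

\smallskip
\emph{Slope hops.} For $0\le i\le3$, the hop from $b_i$ to $(7,[-9])$ with weight $2w(1+\beta_{i1})$, and the hop from $b_i$ to $([-3],1)$ with weight $2w(1+\beta_{i2})$. The targets have level close to $-1$.

\emph{Gate hop.} The hop from $b_0$ to $(7,[-6])$ with weight $4w$. The target has level close to $2$.

\emph{Relay hops.} For $1\le i\le 3$ and $d\in\{\frac32,3\}$, the hops
$$h^+_{id}=([8-2i],[2i-8-d]),\qquad h^-_{id}=([-2i-d],[2i])$$
with weights $w\,\omega^\pm_{id}$. The $\omega^\pm_{id}$ are positive affine functions of $\zeta_1,\zeta_2,\zeta_3$, independent of $T$, which are fixed in \eqref{relay}.

\emph{Edge hops.} For $1\le i\le3$, the hops of weight $w^{20}$ from $b_i$ to
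$$q_{i1}=(7+w\vartheta_{i1},-8)\qquad\mbox{and to}\qquad q_{i2}=(-2,1+w\vartheta_{i2}).$$

\emph{Transfer hops.} Let $\mathcal N=T^{-2}\mathbb Z^2\cap\overline B_r$. For $1\le i\le3$ we have two more parameters: a number $\eps_i\in[0,A^5w^{21}]$ and a probability measure $\pi_i$ on $\mathcal N$. We take the images of the measure $\eps_i\,d\pi_i(x)\,e^{-\theta}d\theta$ on $\mathcal N\times(0,1/w)$ under the two maps
\begin{equation}\label{transfer}
(x,\theta)\mapsto\pm\big(b_i-b_0+x,\ -(c_i+w-w\theta)\,\hat n_i/T\big).
\end{equation}

\smallskip
The first three types are called \emph{strong} and the last two \emph{weak}.

The measure $H_2$ is defined in the same way with $x$ and $y$ interchanged. It has its own free numbers and parameters, marked with a prime, except that we fix $\alpha_0'=0$. Every statement below has a \emph{primed version}, obtained from the symmetry $(u_1,u_2,x,y)\to(-u_2,-u_1,y,x)$. The seven special points are
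$$p=(b_0,b_0'),\qquad a_i=(b_i,b_0'),\qquad a_i'=(b_0,b_i'),\qquad i=1,2,3.$$

Let $P_1$, $P_2$ be the centered Gaussian measures of covariance $L^2I$ on $\R^2\times\{0\}$ and $\{0\}\times\R^2$. The masses $|H_i|$ are at most $Cw$. A \emph{stage} is a choice of all the parameters, and it determines two even measures of mass $1-1/R$,
$$\nu_i=\eta*\big((1-R^{-1}-|H_i|)P_i+H_i\big).$$

\subsection{The approximating problem}
Given $J$ stages $\nu^1,\dots,\nu^J$, let
$$\cL_iu(z)=\sum_{j=1}^JR^j\int\big(u(z+T^{1-j}h)-u(z)\big)\,d\nu_i^j(h),$$
and consider in $\R^4$ the problem
\begin{equation}\label{P}
(1-\cL_1)u_1=g_1+\mu,\quad(1-\cL_2)u_2=g_2-\mu,\quad\min\{\mu,u_1-u_2\}=0.
\end{equation}
The kernels of $\cL_1$ and $\cL_2$ have the same finite mass $N_0$, and \eqref{P} is equivalent to
\begin{equation}\label{fix}
u_1=\max\Big\{Y_1,\frac{Y_1+Y_2}2\Big\},\quad u_2=\min\Big\{Y_2,\frac{Y_1+Y_2}2\Big\},
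\end{equation}
where $Y_i=(g_i+(N_0+\cL_i)u_i)/(1+N_0)$. This is a contraction. Hence for bounded continuous $g_i$ there is a unique bounded solution, and it depends continuously on the parameters. The map $g\mapsto u$ does not increase distances in the sup norm and it commutes with translations. Thus the sup norm and the Lipschitz constant of $u$ are bounded by those of $g$.

We allow the addition of the same affine function to all the $g_i$, $u_i$. The stages, the data and the solution form a \emph{configuration}. Let
$$V_i=(1-\cL_i)^{-1}g_i,\qquad\psi(y)=V_1(0,y),\qquad\varphi(x)=-V_2(x,0).$$
Notice that $u_1\ge V_1$ and $u_2\le V_2$.

\begin{defn}
A configuration is \emph{good} if $g_i\in C^2$ and the following hold, together with their primed versions.
\begin{enumerate}
\item[(G1)] $|\nabla u_i|+|\nabla g_i|\le M\langle z\rangle$ and $|D^2g_i|\le w^{-28}\langle z\rangle$ in $\R^4$.
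\item[(G2)] $\|V_1-\psi\|_{C^1(B_{L^2})}\le w^{24}$ and $\|\psi-\Psi\|_{C^1(\Pi_w)}\le\sqrt w$. Also $\psi\ge-11$ in $B_{L^2}$, and $\psi\ge50$ in $B_{L^2}\setminus\Pi_{w^{1/4}}$.
\item[(G3)] $V_1-V_2\ge1$ in $B_{T\ell_*}\setminus B_{100}$.
\end{enumerate}
\end{defn}

\subsection{The inductive step}
Let $J\ge2$. From now on $\nu_i,H_i,p,a_i$ refer to the first stage. We move this stage to the right hand side of \eqref{P} and obtain
\begin{equation}\label{PF}
(1-\cF_1)u_1=Z_1+\mu/R,\qquad(1-\cF_2)u_2=Z_2-\mu/R,
\end{equation}
where
$$\cF_iu=\sum_{j=2}^JR^{j-1}\int\big(u(\cdot+T^{1-j}h)-u\big)\,d\nu_i^j(h),\qquad Z_i=\frac{g_i}R+\nu_i*u_i.$$
Set $G_i=(1-\cF_i)^{-1}$ and
$$W_i=G_iZ_i,\qquad Z=Z_1-Z_2,\qquad W=W_1-W_2,$$
$$U_1=u_1-W_1\ge0,\qquad U_2=W_2-u_2\ge0,\qquad D=u_2-W_1.$$
Let $l$ be the affine function with $l(p)=W_1(p)$ and $\nabla l=(\nabla_xW_1(p),\nabla_yW_2(p))$. The functions
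\begin{equation}\label{resc}
\tilde u_i(z)=\frac T\sigma(u_i-l)\Big(p+\frac zT\Big),\qquad\tilde g_i(z)=\frac T\sigma(Z_i-l)\Big(p+\frac zT\Big)
\end{equation}
solve \eqref{P} with the stages $\nu^2,\dots,\nu^J$. We call this the \emph{next configuration}. Its functions $\tilde V_i$ are the same rescalings of the $W_i$. Finally, let
$$S_i(z)=\frac Tw\int(\eta*G_1U_1)\Big(a_i+(x,0)+\frac zT\Big)d\pi_i(x),\qquad I_i=\int_0^{1/w}S_i(0,w\theta\hat n_i)e^{-\theta}d\theta .$$

We impose the following conditions and their primed versions, for $i=1,2,3$ and $k=1,2$. Each scalar equation is paired with the parameter in brackets.
\begin{enumerate}
\item[(T1)] $W(p)=0$ \ $[\alpha_0]$, \quad and \quad $\max_{x\in\mathcal N}D(a_i+(x,0))=0$ \ $[\alpha_i]$.
\item[(T2)] $\p_{x_k}W(p)=\sigma$ \ $[\beta_{0k}]$, \quad and \quad $Z(a_i+(rn_k,0))=Z(a_i-(rn_k,0))$ \ $[\beta_{ik}]$.
\item[(T3)] $Z(q_{ik},b_0')=0$ \ $[\vartheta_{ik}]$.
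\item[(T4)] $\nabla_yZ(a_i)=-w\,n_i$ \ $[\zeta_i]$.
\item[(T5)] $D(a_i+(x,0))\ge-T^{-2}$ for $x$ in the support of $\pi_i$.
\item[(T6)] $\eps_iI_i=e\,\sigma/w$ \ $[\eps_i]$.
\end{enumerate}

\begin{prop}\label{step}
Let $T$ be large, and consider a good configuration with $J\ge2$.

a) Take a scalar equation in one of the groups (T1)--(T4), (T6), and assume that all the earlier groups hold. Then the difference of its two sides is nonzero whenever the paired parameter is at an endpoint of its interval. Its sign depends only on the equation and on the endpoint, and the two endpoints give opposite signs.

b) If (T1)--(T6) hold, then the next configuration is good.
\end{prop}

The size of $T$ does not depend on $J$, and no condition is imposed on the stages $\nu^2,\dots,\nu^J$.

\section{The proof of Theorem \ref{T1}}

We fix $T$ so large that Proposition \ref{step} holds and $\sigma=(\log T)^{-2300}\ge T^{-\gamma/2}$.

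\smallskip
{\it Step 1. The initial data.} Let $\psi_0$ be the composition of $\Psi$ with a smooth nondecreasing function which is the identity on $(-\infty,100]$ and is constant on $[200,\infty)$. Then $|\nabla\psi_0|\le C/w$ and $|D^2\psi_0|\le C/w^2$. Take $g_1=\psi_0(y)$ and $g_2=-\psi_0(x)$. The operator $(1-\cL_1)^{-1}$ is the convolution with a probability measure whose variance in $y$ is at most $CR/T^2$. Thus $V_1-\psi_0$ is tiny in $C^1$, and the configuration is good for every choice of the stages.

\smallskip
{\it Step 2. The choice of the parameters.} Fix $J$ and an arbitrary last stage. The parameters of the first $J-1$ stages range in a compact convex set of finite dimension. For each value of them we iterate \eqref{resc} and obtain $J$ configurations. All the quantities in (T1)--(T6), for each of the first $J-1$ configurations, are continuous functions of the parameters.

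We define a continuous map of the parameter set into itself. For a scalar parameter $\beta$, let $F$ be the difference of the two sides of its equation, with the sign for which Proposition \ref{step} a) gives $F>0$ at the right endpoint. We send $\beta$ to the point of its interval closest to $\beta-F$. We send $\pi_i$ to the probability measure proportional to
$$\Big(D(a_i+(x,0))-\max_{\mathcal N}D(a_i+(\cdot,0))+T^{-2}\Big)^+ .$$
By Brouwer's theorem there is a fixed point.

At the fixed point, assume that the $j$-th configuration is good, with $j<J$. If $F\ne0$ for an equation in (T1), then its parameter is at the left endpoint with $F>0$, or at the right endpoint with $F<0$. This contradicts part a), so (T1) holds. The same argument gives (T2), (T3), (T4) in turn. Then (T5) follows from (T1) and the definition of the map, and (T6) follows from part a). By part b) the next configuration is good. Hence all $J$ configurations are good.

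\smallskip
{\it Step 3. The limit $J\to\infty$.} The $j$-th configuration describes $u$ at scale $d_j=T^{1-j}$ around a point $z_j$, and $|z_{j+1}-z_j|\le d_j/10$. Its unit of height is $(\sigma/T)^{j-1}$, which lies between $d_j^{1+\gamma/2}$ and $d_j$. In a good configuration $|u_i-V_i|\le24$ at the origin, see Lemma \ref{LZ} below. Together with (G2), (G3) and $u_1\ge V_1$, $u_2\le V_2$, this gives
\begin{equation}\label{out1}
(u_1-u_2)(z_j)\le50d_j,\qquad u_1-u_2\ge d_j^{1+\gamma/2}\quad\mbox{in }B_{102d_j}(z_j)\setminus B_{100d_j}(z_j),
\end{equation}
and, with $h=100d_j(0,n_1)$,
\begin{equation}\label{out2}
u_1(z_j+h)+u_1(z_j-h)-2u_1(z_j)\ge d_j^{1+\gamma/2}.
\end{equation}
The same inequality holds for $-u_2$ with $h=100d_j(n_1,0)$.

The $u_i$ are bounded and Lipschitz uniformly in $J$. Along a subsequence they converge locally uniformly, and the parameters of each stage converge. The inequalities \eqref{out1}, \eqref{out2} pass to the limit for all $j$. On a test function, the $j$-th term of $\cL_i$ has $L^1$ norm $O((R/T^2)^j)$. Hence the two equations in \eqref{P} hold in the limit in the sense of distributions, with $J=\infty$ and a measure $\mu\ge0$ supported in $\{u_1=u_2\}$.

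We move the origin to $\lim z_j$. Then $u_1(0)=u_2(0)$, and \eqref{out1} gives the lower bound in the theorem with $\rho_j=101d_j$, $j$ large. By \eqref{out2} the $u_i$ are not $C^{1,\gamma}$ near $0$.

\smallskip
{\it Step 4. The kernels.} We extend $u_i,g_i,\mu$ to $\R^n$, constant in the last $n-4$ variables. Let $k_i^j$ be the density of the product of $\nu_i^j$ with the standard Gaussian in $\R^{n-4}$. Let $K_0=c_0(1+|z|^2)^{-(n+2s)/2}$, with $c_0$ such that $\int K_0=1$. Define
$$K_i(z)=K_0(z)+R\sum_{j\ge1}d_j^{-n-2s}k_i^j(z/d_j),\qquad f_i=K_0*u_i-g_i .$$
The $k_i^j$ form a bounded family in the Schwartz class, and they are bounded below by a positive constant in a fixed ball around $0$. This gives \eqref{K} and the bounds on all derivatives. The $f_i$ are smooth. Since $\cL_{K_i}u_i=\cL_iu_i+K_0*u_i-u_i$, the equations \eqref{EL} hold in $\R^n$.

Let $(u_1+\phi_1,u_2+\phi_2)$ be a competitor. Then $\phi_i\in H^s(\R^n)$ vanish outside $B_1$, and $\phi_1-\phi_2\ge u_2-u_1$. We test \eqref{EL} with mollifications $\phi_i^\epsilon$ and find
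$$\sum_i\Big(\mathcal E_{K_i}(u_i,\phi_i)+\int f_i\phi_i\Big)=\lim_{\epsilon\to0}\int(\phi_1^\epsilon-\phi_2^\epsilon)\,d\mu\ge\int_{B_2}(u_2-u_1)\,d\mu=0.$$
By convexity $(u_1,u_2)$ is a minimizing pair. \qed

\section{The solution at unit scale}

In Sections 5--7 we fix a good configuration with $J\ge2$. Here we prove Proposition \ref{step} a) for (T1)--(T4).

\subsection{Preliminary estimates}
The operator $\cF_i$ generates a compound Poisson process $X$ starting at $0$, and $G_i$ is the convolution with the law of $X$ at an independent exponential time of mean $1$. We identify $G_i$ with this even probability measure, and we do the same for $G=(1-\cF_1-\cF_2)^{-1}$. We use optional stopping in the following form. If $v$ is bounded and $(1-\cF_i)v\ge0$, then
$$v(z)\ge\E\,e^{-\tau}v(z+X_\tau)$$
for all stopping times $\tau$. Equality holds if $(1-\cF_i)v=0$ along the path before time $\tau$.

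The next lemma is proved in the Appendix.

\begin{lem}\label{res}
a) For $G$, $G_i$, and the expressions $\E\,e^{-\tau}v(z+X_\tau)$, the displacements larger than $c\ell_*$ give a negligible contribution, when $|z|\le T$ and the integrand is bounded by $T^C(1+|\cdot|)^C$. For $\cF_1$ the same holds for displacements in $y$ larger than $c\delta/T$. Moreover,
\begin{equation}\label{mom}
|\cF_1v|\le C\ell^2\sup|\nabla\nabla_xv|+CRT^{-4}\sup|D^2v|.
\end{equation}

b) Let $\Gamma_N$ be the Gaussian of covariance $N\ell_0^2I$ in $\R^4$. Then
$$G=m_0+\sum_{N\ge1}\Gamma_N*m_N,\qquad m_N\ge0,\qquad|m_N|\le CR^{-1}e^{-cN/R}.$$
In particular $\sum_{N\ge1}|m_N|N^{-1/2}\le CR^{-1/2}$ and $\sum_{N\ge1}|m_N|N^{-1}\le CA/R$. The same holds for $2(2-\cF_1-\cF_2)^{-1}$, and for $G_1$ if the $\Gamma_N$ are Gaussians in $x$ only.

c) $(G_1*G_1)(\{|x|\le\ell_0\})\ge c/R$.
\end{lem}

The operator $\cL_i$ is the dilation by $T$ of an operator of the form $\cF_i$. Thus the lemma applies to $\cL_i$, with all lengths multiplied by $T$. From (G1) we get $|\nabla V_i|\le CM\langle z\rangle$, $|D^2V_i|\le Cw^{-28}\langle z\rangle$, and
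\begin{equation}\label{DZ}
|\nabla Z_i|\le CM\langle z\rangle,\qquad|D^2Z_i|\le CMT\delta^{-1}\langle z\rangle .
\end{equation}

\begin{lem}\label{LZ}
We have $|u_i-V_i|\le24$ in $B_{L^2}$. Let $v_1=\eta*(u_1-\psi)$ and $v_2=-\eta*(u_2+\varphi)$. Then, in the $C^1(B_L)$ norm,
\begin{equation}\label{Z}
Z_1=\psi+H_1*v_1+O(w^{24}),\qquad Z_2=-\varphi-H_2*v_2+O(w^{24}).
\end{equation}
In particular $Z=\varphi+\psi+O(w)$ in $B_L$.
\end{lem}

\begin{proof}
The function $U=u_1-V_1\ge0$ solves $(1-\cL_1)U=\mu$, and $U\le V_2-V_1$ on the contact set. By (G2), (G3) we have $V_2-V_1\le23$ in $B_{T\ell_*}$. We stop the process at the contact set and obtain $U\le24$ in $B_{L^2}$.

By (G3), $U$ and its small increments solve the homogeneous equation in $B_{T\ell_*-1}\setminus B_{101}$. Hence, up to a negligible error,
$$U+|\nabla U|\le CM\,\E\,e^{-\tau}\quad\mbox{in }B_{L^2},$$
where $\tau$ is the hitting time of $\{|x|\le101\}$. Let $Q=(1-\cL_1)^{-1}\chi_{\{|x|\le102\}}$. With probability at least $c$, the process moves by less than $1$ during the time $1/R$. Thus $Q\ge c/R$ on $\{|x|\le101\}$, and $\E\,e^{-\tau}\le CRQ$. By Lemma \ref{res} b),
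$$P_1*Q\le C\sum_{N\ge0}\frac{|m_N|}{(N+1)L^2}\le\frac{CA}{RL^2}.$$
Therefore $\eta*P_1*U$ is bounded in $C^1(B_L)$ by $CMA/L^2\le w^{24}$.

Since $|g_1-V_1|\le CML\sqrt R$ in $B_L$, the term $g_1/R$ is tiny in $C^1(B_L)$. By (G2), $\eta*P_1*V_1=\psi+O(w^{24})$. Finally, $\eta*H_1*\psi-|H_1|\psi$ is tiny in $C^1(B_L)$, because $\eta*H_1$ moves $y$ by at most $C/T$. This proves \eqref{Z}.
\end{proof}

Problem \eqref{PF} is almost pointwise at scales larger than $\ell_*$. The precise statement is the following, and its proof is also in the Appendix.

\begin{lem}\label{loc}
Let $B_{\rho+3\ell_*}(z)\subset B_{L/2}$, and let $\xi$ be a unit vector.

a) In $B_{L/2}$, up to errors $O(M\ell)$, we have $W_i=Z_i$ and
$$u_1=Z_1+\tfrac12Z^-,\qquad u_2=Z_2-\tfrac12Z^-,\qquad D=-Z^++\tfrac12Z^-.$$

b) If $\p_\xi Z_1$ and $\p_\xi Z_2$ take values in an interval on $B_{\rho+\ell_*}(z)$, then $\p_\xi u_1$ and $\p_\xi u_2$ take values in the same interval on $B_\rho(z)$, up to a negligible error.

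c) Assume $|Z|\ge c$ in $B_{\rho+3\ell_*}(z)$. Let $\chi=1$ if $Z<0$ there, and $\chi=0$ otherwise. Then, up to negligible errors in $C^1(B_\rho(z))$,
$$\eta*u_1=\mathrm{Av}(Z_1-\tfrac\chi2Z),\qquad\eta*u_2=\mathrm{Av}(Z_2+\tfrac\chi2Z),$$
where each $\mathrm{Av}$ is the convolution with a probability measure on $B_{\ell_*}$.
\end{lem}

\subsection{Paths}
A \emph{step} is a vector $\pm(h,0)$ or $\pm(0,h')$, with $h$, $h'$ hops of $H_1$, $H_2$. The steps with the sign $+$ are called \emph{forward}. A transfer hop is counted here as $h=b_i-b_0$, with weight $\eps_i$. A \emph{path} starts at one of the seven special points and has between $1$ and $30$ steps. Its weight is the product of the weights of its steps.

Let $z=(x,y)$ be the endpoint of a path, and let $(\bar x,\bar y)$ be the endpoint when all the parameters $\alpha$, $\vartheta$ are $0$. The path is \emph{critical} if $\lev(\bar x)+\lev(\bar y)=0$. We set $\chi(z)=1$ if this sum is negative, and $\chi(z)=0$ if it is positive.

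\begin{lem}\label{paths}
a) If the path is not critical, then in $B_{100r}(z)$ we have $|Z|\ge c$, and $Z$ has the sign of $\lev(\bar x)+\lev(\bar y)$.

b) In a critical path the strong steps cancel in pairs.

c) A single step in $x$ from $b_i$ gives $\bar x\in\p\Pi_0$ only if it is a forward slope, gate or edge hop issued from $b_i$.

d) A single weak step from $p$ is critical only if it is a forward transfer step. A single edge step from $a_i$ is critical only if it ends at $(q_{ik},b_0')$.
\end{lem}

\begin{proof}
The point $x$ is an integer combination of the $b_i$, the targets of the hops, and the relay hops. When $\alpha=\vartheta=0$, the function $m$ vanishes at the $b_i$ and is an integer on the weak hops. On each strong hop it contains free numbers which belong to that hop only. This gives b). It also shows that $m(\bar x)\ne-c_3$, so $\bar x$ is never on the third side.

If $\bar x$ is on the first or second side, then one of its coordinates is an integer. Thus the coefficient of each $\xi_i$, that is of each $b_i$, vanishes. This gives c). It also shows that in this case $x-\bar x=O(w^{5/4})$, and that $x=\bar x$ if there are no edge steps. In all other cases $\bar x$ is at distance at least $c$ from $\p\Pi_0$, and $x-\bar x=O(w^{1/4})$. By (G2), in $B_{100r}(x)$ we have $\varphi=\lev(\bar x)+o(1)$ if $\bar x\in\Pi_0$, and $\varphi\ge50$ otherwise. There are finitely many paths, so a) follows from Lemma \ref{LZ}.

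An edge step changes $m$ by $\pm1$, so it can be critical only if it lands on $\p\Pi_0$. A backward transfer step from $p$ lands outside $\Pi_0$. Now d) follows from c).
\end{proof}

\begin{lem}\label{Losc}
Let $z_0$ be a special point and $\xi$ a unit vector. Then
\begin{equation}\label{osc}
\osc_{B_{4r}(z_0)}\p_\xi Z_i\le Cw^{24}+C\sum(\mbox{weight})\cdot|\p_\xi Z(\mbox{endpoint})|,
\end{equation}
where the sum is over the critical paths starting at $z_0$. If we remove from $Z_i$ the terms of $\eta*H_i*u_i$ which correspond to some steps, then the paths which begin with those steps can be omitted.
\end{lem}

\begin{proof}
Let $O(z,\rho)=\max_i\osc_{B_\rho(z)}\p_\xi Z_i$. The gradients of $\psi$, $\varphi$ oscillate by less than $w^{24}$ in balls of radius $100r$. By \eqref{Z},
$$O(z,\rho)\le Cw^{24}+\sum_{\text{steps }h}\omega_h\max_i\osc_{B_{\rho+2r}(z+h)}\p_\xi(\eta*u_i).$$
We bound the last oscillation, up to a negligible error. If $z+h$ is not critical, it is at most $O(z+h,\rho+3r)$ by Lemma \ref{loc} c). Otherwise it is at most $2O(z+h,\rho+3r)+|\p_\xi Z(z+h)|$ by Lemma \ref{loc} b). We iterate $30$ times, and the remainder is bounded by $Cw^{30}M\le w^{24}$.
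\end{proof}

\subsection{Proof of Proposition \ref{step} a) for (T1)--(T4)}
We write $a_0=p$.

\smallskip
{\it Step 1. The values.} By (G2) and Lemma \ref{LZ}, $Z=2\alpha_i+O(\sqrt w)$ in $B_r(a_i)$. By Lemma \ref{loc} a) this gives the claim for the equations paired with $\alpha_0,\dots,\alpha_3$. In $B_r(a_i')$ we have $Z=2\alpha_0+2\alpha_i'+O(\sqrt w)$. For this reason we regard $W(p)=0$ as a separate group which precedes the rest of (T1), here and in Section 4. It implies $\alpha_0=O(\sqrt w)$, and the claim for the $\alpha_i'$ follows.

Similarly $Z(q_{ik},b_0')=e^{\vartheta_{ik}}-1+O(\sqrt w)$, which is the claim for (T3).

\smallskip
{\it Step 2. The gradient in $x$.} Near a noncritical endpoint, \eqref{Z} and Lemma \ref{loc} c) give
\begin{equation}\label{v}
\nabla v_i=\mathrm{Av}\Big(H_i*\nabla v_i-\frac\chi2\big(\nabla(\varphi+\psi)+H_1*\nabla v_1+H_2*\nabla v_2\big)\Big)+O(w^{24}).
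\end{equation}
Since $|H_i*\nabla v_i|\le CwM=CA^5$, we find there
\begin{equation}\label{v0}
\nabla v_i=-\frac\chi2\nabla(\varphi+\psi)+O(A^5).
\end{equation}
Near the special points $\nabla v_i=O(A^5)$, by Lemma \ref{loc} b). The weak hops contribute only $O(w^{20}M)$ to $H_i*\nabla v_i$, and we can ignore them in this proof.

We insert \eqref{v0} in \eqref{Z}. After one strong step from $b_i$ we have $\nabla\varphi=O(1)$ if we land in the interior of $\Pi_0$, and $\nabla\varphi=n_k/w+O(1)$ if we land on the side $k$. By Lemma \ref{paths} c), the only steps which land on a side and have $\chi=1$ are the two slope hops from $b_i$. Thus
$$\p_{x_k}Z=1-(1+\beta_{ik})+O(\sqrt w)\quad\mbox{in }B_{2r}(a_i),\qquad 0\le i\le3.$$
Here $\nabla_xZ_1$ and $\nabla_xZ_2$ are separately constant up to $O(\sqrt w)$, so the same formula holds for $\p_{x_k}W(p)$. This is the claim for (T2). When (T2) holds, we also get $\beta_{ik},\beta_{ik}'=O(\sqrt w)$.

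\smallskip
{\it Step 3. The gradient in $y$.} We need one more order. In \eqref{Z} we use \eqref{v} after the first step and \eqref{v0} after the second. Two strong steps either cancel or form a noncritical path, so the error is $O(w^2A^5)$.

Let $h$ and $h'$ range over the strong steps in $x$ and in $y$. The terms which involve only steps in $y$ do not depend on $i$. Those with two steps in $x$ are $O(w^2A^5)$, since $\nabla\psi(b_0')$ is bounded. The remaining terms are
$$-\frac12\sum_h\omega_h\chi(a_i+h)\nabla\psi(b_0')$$
and
$$\frac14\sum_{h,h'}\omega_h\omega_{h'}\big(\chi(a_i+h)+\chi(a_i+h')\big)\chi(a_i+h+h')\nabla\psi(b_0'+h').$$
Up to $O(\sqrt w)$, the vector $\omega_{h'}\nabla\psi(b_0'+h')$ equals $2n_1$ and $2n_2$ for the slope hops from $b_0'$, and $4n_1$ for the gate hop. It is $O(w)$ for the other steps which land in $\Pi_0$. Hence, in $B_{2r}(a_i)$,
\begin{equation}\label{tilt}
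\nabla_yZ=E+wE_i+O(w^{3/2}),\qquad E_i=\sum_h\frac{\omega_h}w\,\Theta\big(\lev(\overline{b_i+h})\big).
\end{equation}
Here $E$ does not depend on $i$, the weights in $E_i$ are taken with $\beta=0$, and $\Theta$ is a vector valued step function independent of $T$. The slope targets have level close to $-1$ and the gate target has level close to $2$. Therefore
$$\Theta=(\tfrac12,\tfrac12)\mbox{ near }-\tfrac32,\qquad\Theta=(\tfrac32,\tfrac12)\mbox{ near }-3,\qquad\Theta=0\mbox{ on }[\tfrac54,+\infty].$$

The point $b_k+h^+_{id}$ lies in $\Pi_0$ exactly when $k<i$, and $b_k+h^-_{id}$ lies in $\Pi_0$ exactly when $k\ge i$. In these cases the level is close to $-d$. The backward relay steps have $\Theta=0$. Thus
$$E_i-E_{i-1}=\mbox{const}+\sum_d(\omega^-_{id}-\omega^+_{id})\Theta(-d),\qquad i=1,2,3,$$
with a constant which depends only on $i$ and on the free numbers. The vectors $\Theta(-\frac32)$, $\Theta(-3)$ are independent. We take the $\omega^+_{id}$ to be large constants, and we define the positive affine functions $\omega^-_{id}$ by
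\begin{equation}\label{relay}
E_i-E_0=-n_i+\zeta_i,\qquad i=1,2,3.
\end{equation}

As in Step 2, \eqref{tilt} with $i=0$ holds also for $\nabla_yW(p)$, which equals $\sigma(1,1)$ by the primed version of (T2). We subtract and obtain
$$\nabla_yZ(a_i)+wn_i=w\big(\zeta_i+O(\sqrt w)\big).$$
This is the claim for (T4). \qed

\section{The solution near a tip}

In this section we assume (T1)--(T5) and we fix $i\in\{1,2,3\}$. We write $a=a_i$, $S=S_i$, and
$$t=n_i\cdot y,\qquad\p_t=\hat n_i\cdot\nabla_y.$$
A unit vector $\xi\in\R^4$ is called \emph{flat} if $\p_\xi t=0$. All directions in $x$ are flat.

A critical path from $a$ either contains a weak step, or it returns to $a$ and has weight at most $Cw^2$. By \eqref{osc},
$$\osc_{B_{4r}(a)}\p_\xi Z_k\le Cw^{20}M+Cw^2|\p_\xi Z(a)|,\qquad k=1,2.$$
By (T2) each $\p_{x_k}Z$ vanishes somewhere in $B_r(a)$, and $\nabla_yZ(a)$ is given by (T4). Hence, in $B_{4r}(a)$,
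\begin{equation}\label{Za}
|\p_\xi Z|+\osc\p_\xi Z_k\le Cw^{20}M\quad\mbox{for flat $\xi$},\qquad|\p_tZ+w|+\osc\p_tZ_k\le Cw^3.
\end{equation}

First we show that the edge hops create a well in the $x$ variable.

\begin{lem}\label{well}
The measure $\pi_i$ is supported in $B_{r/2}$.
\end{lem}

\begin{proof}
Let $Z^\flat$ be $Z$ without the terms of the two forward edge steps from $b_i$. We apply Lemma \ref{Losc} to $\nabla_xZ^\flat$. By Lemma \ref{paths}, each remaining critical path is of one of the following types: it contains a transfer step; it contains two edge steps; it contains one edge step and at least two strong steps; it has only strong steps and ends at $a$. Using \eqref{Za} for the last type, we find
$$\osc_{B_{4r}(a)}\nabla_xZ^\flat\le CA^5w^{21}M=o(w^{19}).$$

In $B_{2r}(q_{ik},b_0')$ we have $\nabla_xZ=(n_k+o(1))/w$ and $\nabla_xZ_1=O(A^5)$, by \eqref{Z}. By (T3) and Lemma \ref{loc} a),
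$$(\eta*u_1)(q_{ik}+x,b_0')=\mbox{const}+\frac{x_k^-}{2w}+o(r/w),\qquad|x|\le r.$$
Therefore, for some affine function $l_0$,
$$Z(a+(x,0))=l_0(x)+\tfrac14w^{19}(|x_1|+|x_2|)+o(w^{19}r),\qquad|x|\le r.$$
By (T2), $\nabla l_0=o(w^{19})$. Thus $Z(a+(x,0))\ge Z(a)+w^{19}r/10$ for $r/2\le|x|\le r$. We have $D(a)\le0$ by (T1), so Lemma \ref{loc} a) gives $D\le-cw^{19}r$ at these points. They are excluded by (T5).
\end{proof}

The next lemma is the main estimate. It says that $S$ has a corner along $\{t=0\}$.

\begin{lem}\label{corner}
We have $S\ge0$ and
\begin{equation}\label{Sup}
S\le2t^++C\delta,\qquad|\p_\xi S|\le Cw^{17}\quad\mbox{for flat $\xi$},\qquad\mbox{in }B_{100},
\end{equation}
\begin{equation}\label{Slow}
S\ge cA^{-4}t\qquad\mbox{if}\quad t\ge w^2(1+|z|),\quad|z|\le2T\ell_*.
\end{equation}
\end{lem}

\begin{proof}
In this proof we move the origin to $a$, and we divide $U_1,U_2,D,W$ by $w$. Let $\kappa=w^{17}$, and notice that $\kappa\ell_0\le\delta/T$. We use Lemma \ref{res} a) to localize all convolutions, and we omit the negligible errors.

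By \eqref{Za} and Lemma \ref{loc} b), in $B_{3r}$ the flat derivatives of these four functions are bounded by $\kappa$, and
\begin{equation}\label{dt}
\p_tW=-1+O(w^2),\qquad-Cw^2\le\p_tU_1,\ \p_tU_2,\ \p_tD\le1+Cw^2.
\end{equation}
This gives the bound on $\p_\xi S$.

\smallskip
{\it Step 1. A first upper bound.} By (T1), $D(x,0)\le CT^{-2}$ for $|x|\le r$. Hence
\begin{equation}\label{D1}
D\le2t^++Cw^2|y|+CT^{-2}\qquad\mbox{for }|x|,|y|\le r.
\end{equation}
We have $U_1\ge D$ with equality on the contact set, and $(1-\cF_1)U_1\ge0$ with equality outside of it. We stop the process at the contact set and obtain
\begin{equation}\label{UD}
U_1(x,y)\le\sup\{D^+(x',y'):\ |x'-x|\le\ell_*,\ |y'-y|\le\delta/T\}.
\end{equation}
In particular
\begin{equation}\label{dry}
U_1\le C_1w^2\ell_*\qquad\mbox{if }t\le0,\quad|x|\le\tfrac78r,\quad|y|\le2\ell_*.
\end{equation}

\smallskip
{\it Step 2. The slope of $D$.} The estimate \eqref{dt} allows $\p_tD$ to vanish at small scales. We claim that, for $|x|\le\frac34r$ and $|y|\le\ell/A$,
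\begin{equation}\label{slope}
D=D_0+O(\delta/T)\qquad\mbox{with}\qquad\p_tD_0\ge\tfrac14.
\end{equation}
Since $(1-\cF_1)U_1=(1-\cF_2)U_2$, we have $(1-\cF_1-\cF_2)U_2=U_1-\cF_1(U_1+U_2)$. Let $F=\eta*(U_1+U_2)$. With the notation of Lemma \ref{res} b),
\begin{equation}\label{three}
\eta*U_2=\eta*G*U_1-m_0*\cF_1F-\sum_{N\ge1}m_N*\cF_1(\Gamma_N*F).
\end{equation}

For the first term we write $U_1=(U_1-C_1w^2\ell_*)^++U_1'$, with $0\le U_1'\le C_1w^2\ell_*$. By \eqref{dt} and \eqref{dry}, the $t$-derivative of the first part is at most $(1+Cw^2)\chi_{\{t>0\}}$. The measure $\eta*G$ is even, and by Lemma \ref{res} b) it gives mass at most $C/A$ to the slab $\{|t|\le2\ell/A\}$. The same lemma gives
$$|\p_t(\eta*G*U_1')|\le Cw^2\ell_*/\ell+C/R=o(1).$$
Hence $\p_t(\eta*G*U_1)\le\frac12+o(1)$.

For the second term we use $|\nabla_xF|\le C\kappa$, $|\nabla F|\le C$ and $|D^2F|\le CT/\delta$. The term $j=2$ of $\cF_1F$ is bounded by $CR(\kappa\ell_0+T^{-2})$. The terms $j\ge3$ are bounded together by $C\ell^2(R/T^2)(T/\delta)$. Both bounds are at most $CR\delta/T$. Since $|m_0|\le C/R$, the second term in \eqref{three} is $O(\delta/T)$.

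For the third term we place two derivatives on $\Gamma_N$, and \eqref{mom} gives
$$|\p_t\cF_1(\Gamma_N*F)|\le\frac{C\kappa\ell^2}{N\ell_0^2}=\frac{C\kappa R}N.$$
Thus the $t$-derivative of the sum is at most $C\kappa A=o(1)$ in absolute value.

Finally, $D=-W-U_2$ and $U_2-\eta*U_2=O(\delta/T)$. This proves \eqref{slope}.

\smallskip
{\it Step 3. The upper bound.} Let $|x|\le\frac34r$ and $|y|\le200/T$. By \eqref{slope} and the bound on the flat derivatives, $D\le C\delta/T$ when $t\le0$. Together with \eqref{dt} this gives $D\le2t^++C\delta/T$. By \eqref{UD} the same bound holds for $U_1$, and then for $\eta*G_1U_1$, when $|x|\le\frac23r$ and $|y|\le100/T$. In view of Lemma \ref{well} we obtain \eqref{Sup}.

\smallskip
{\it Step 4. The lower bound.} Let $x_*$ be in the support of $\pi_i$. By (T5) and \eqref{slope}, $D(x_*,t\hat n_i)\ge t/4-C\delta/T$ for $0\le t\le\ell/A$. For $\ell/A\le t\le C\ell_*$ we get from \eqref{dt} that $D(x_*,t\hat n_i)\ge\ell/(5A)$. We move in the flat directions and find
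$$D((x_*,0)+z)\ge cA^{-3}t-C\kappa|z|-C\delta/T\qquad\mbox{if }t\ge0,\quad|z|\le3\ell_*.$$
Assume now $t\ge w^2(T^{-1}+|z|)$ and $|z|\le2\ell_*$, and let $(x_0,y_0)$ be within $\delta/T$ of $(x_*,0)+z$. Then
$$U_1\ge D\ge d:=cA^{-3}t\qquad\mbox{in }\{|x-x_0|\le\ell_0,\ |y-y_0|\le\delta/T\}.$$

Let $\tau$ be the hitting time of $\{|x-x_0|\le\ell_0\}$, and let $Q=G_1\chi_{\{|x-x_0|\le\ell_0\}}$. By Lemma \ref{res} b) we have $Q\le CA/R$; this is where we use that $x$ is two dimensional. Hence $Q\le(CA/R)\,\E\,e^{-\tau}$, and for $|y-y_0|\le\delta/(2T)$
$$U_1\ge d\,\E\,e^{-\tau}\ge c\,d\,RA^{-1}Q.$$
By Lemma \ref{res} c), $G_1U_1(x_0,y_0)\ge cd/A$. We integrate with respect to $\eta$ and $\pi_i$ and obtain \eqref{Slow}.
\end{proof}

Lemma \ref{corner} gives
\begin{equation}\label{I}
cA^{-4}w\le I_i\le Cw.
\end{equation}
Thus $\eps_iI_i-e\sigma/w$ is negative for $\eps_i=0$ and positive for $\eps_i=A^5w^{21}$. This is the claim for (T6), and Proposition \ref{step} a) is proved.

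\section{The next scale}

We assume (T1)--(T6) and prove Proposition \ref{step} b). By (T6) and \eqref{I},
$$\eps_i,\eps_i'\le\eps:=CA^4w^{21}.$$

\smallskip
{\it Step 1. The main terms near $p$.} In the three forward transfer terms of $Z_1$ we write $u_1=U_1+W_1$. Let $Z_1^\sharp$ be the part of these terms which contains $U_1$, and let $Z_1^\flat=Z_1-Z_1^\sharp$. We define $Z_2^\sharp$, $Z_2^\flat$ symmetrically. By \eqref{Za} and \eqref{dt}, in $B_{3r}(a_i)$ we have $|\nabla U_1|\le Cw$ and $\osc\nabla W_1\le Cw^3$. In particular $|\nabla Z_k^\sharp|\le C\eps w$ in $B_r(p)$.

Consider a critical path from $p$ which does not begin with a forward transfer step. By Lemma \ref{paths} there are three cases. If it has no weak step, it ends at $p$ and its weight is at most $Cw^2$. If it has one weak step, it ends at some $a_i$ or $a_i'$, where $|\nabla Z|\le Cw$, and its weight is at most $C\eps w^2$. Otherwise its weight is at most $w^{40}$. By Lemma \ref{Losc},
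$$\osc_{B_r(p)}\nabla Z_k^\flat\le C\big(w^{24}+\eps w^3+w^{40}M+w^2|\nabla Z(p)|\big).$$
By (T2) we have $|\nabla W(p)|=2\sigma$, so $|\nabla Z(p)|\le C\sigma+C\sum_k\osc_{B_r(p)}\nabla Z_k$. We conclude that
\begin{equation}\label{site}
|\nabla Z_k-\nabla l|\le CA^4\sigma/w\quad\mbox{in }B_r(p),\qquad\osc_{B_r(p)}\nabla Z_k^\flat\le CA^4w\sigma.
\end{equation}

\smallskip
{\it Step 2. Proof of (G1).} By \eqref{site} and Lemma \ref{loc} b),
$$|\nabla\tilde u_k|+|\nabla\tilde g_k|\le CA^4/w\le M\quad\mbox{in }B_{rT/2}.$$
Outside this ball the left side is at most $CM\sigma^{-1}\langle z/T\rangle$. This is less than $M\langle z\rangle$, since $\langle z/T\rangle/\langle z\rangle$ is tiny there. By \eqref{DZ},
$$|D^2\tilde g_k|\le CM(\delta\sigma)^{-1}\langle z\rangle\le w^{-28}\langle z\rangle.$$

\smallskip
{\it Step 3. The new walls.} By \eqref{transfer} and (T6), the rescaling of $G_1Z_1^\sharp$ is $\Omega_1+\Omega_2+\Omega_3$, where
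$$\Omega_i(x,y)=\frac e{I_i}\int_0^{1/w}S_i\big(x,\,y-(c_i+w-w\theta)\hat n_i\big)e^{-\theta}d\theta\ \ge0.$$
Let $t_i=n_i\cdot y-c_i$. In the integrand the variable $t$ of Lemma \ref{corner} equals $t_i-w+w\theta$.

Assume first $x=0$ and $y\in\Pi_w$, so that $|y|\le20$ and $t_i\le w$. Let $S^0(t)=S_i(0,t\hat n_i)$ for $t\ge0$, and $S^0=0$ for $t<0$. By \eqref{Sup}, $S_i=S^0(t)+O(\delta)$ in $B_{100}$. We substitute $\theta'=\theta+t_i/w-1$ and use the definition of $I_i$. The effect of the upper limit of integration is negligible, and we find
$$\Omega_i=e^{t_i/w}+O(\delta/I_i).$$
Since $S_i=O(\delta)$ at $\theta=0$, an integration by parts in $\theta$ gives $w\,\p_t\Omega_i=\Omega_i+O(\delta/I_i)$. The flat derivatives of $\Omega_i$ are $O(w^{17}/I_i)$. By \eqref{I},
\begin{equation}\label{wall}
|\Omega_i-e^{t_i/w}|+|\nabla(\Omega_i-e^{t_i/w})|\le CA^4w\qquad\mbox{on }\{0\}\times\Pi_w.
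\end{equation}

Assume next $t_i\ge\sqrt w\,(1+|z|)$ and $|z|\le T\ell_*$. Then \eqref{Slow} applies to the integrand, and
\begin{equation}\label{high}
\Omega_i\ge cA^{-4}t_i/w\ge100(1+|z|).
\end{equation}

\smallskip
{\it Step 4. Proof of (G2) and (G3).} By (T1), (T2) and the choice of $l$,
$$\tilde V_1(0)=0,\qquad\nabla_x\tilde V_1(0)=0,\qquad\nabla_y\tilde V_1(0)=(1,1).$$
By \eqref{site}, the gradient of $\tilde V_1-\sum\Omega_i$ oscillates by at most $CA^4w$ in $B_{T\ell_*}$. We use \eqref{wall} at the origin and obtain
\begin{equation}\label{new}
\tilde V_1=m(y)+\sum_i\Omega_i+\mathcal R,\qquad|\mathcal R(0)|+|\nabla\mathcal R|\le CA^4w\quad\mbox{in }B_{T\ell_*}.
\end{equation}

Let $\tilde\psi(y)=\tilde V_1(0,y)$. By \eqref{wall} and \eqref{new}, $\|\tilde\psi-\Psi\|_{C^1(\Pi_w)}\le\sqrt w$. Since $\Omega_i\ge0$, we have $\tilde\psi\ge-11$ in $\Pi_{w^{1/4}}$. Outside this set $\max_it_i\ge cw^{1/4}(1+|y|)$, and \eqref{high} gives $\tilde\psi\ge50$ for $|y|\le L^2$.

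By \eqref{DZ} and Lemma \ref{res} b), near $p$ we have $|\nabla\nabla_xW_1|\le CM(\ell^{-1}+T(\delta R)^{-1})$. Hence
$$|\nabla\nabla_x\tilde V_1|\le\frac{CM}\sigma\Big(\frac1{L\sqrt R}+\frac1{\delta R}\Big)\quad\mbox{in }B_{L^2},$$
and the right side is tiny. Since $\nabla_x\tilde V_1(0)=0$, the function $\tilde V_1-\tilde\psi$ is tiny in $C^1(B_{L^2})$. This proves (G2).

Finally, let $100\le|z|\le T\ell_*$, and assume by symmetry that $|y|\ge|x|$. Since $\Pi_0\subset B_{20}$, we have $\max_it_i\ge c|z|$. By \eqref{high}, \eqref{new} and the primed version of \eqref{new},
$$\tilde V_1-\tilde V_2\ge100(1+|z|)-3(1+|z|)\ge1.$$
This proves (G3), and Proposition \ref{step} is established. \qed

\section{Appendix}

{\it Proof of Lemma \ref{res}.} Let $\Phi(z)=\sum_{k=1}^4\cosh(c_0z_k/\ell)$. The measures $\nu_i^j$ are even, and they have Gaussian tails of size $L$. Thus the $j$-th term of $\cF_i$ multiplies each summand of $\Phi$ by at most
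$$Cc_0^2R^{j-1}L^2T^{2-2j}\ell^{-2}=Cc_0^2(R/T^2)^{j-2}.$$
For $c_0$ small we get $\cF_i\Phi\le\Phi/4$. Hence $\int\Phi\,dG$, $\int\Phi\,dG_i$ and $\E\,e^{-\tau}\Phi(X_\tau)$ are bounded by $8$. Since $\Phi\ge ce^{cA^2}$ outside $B_{c\ell_*}$, we obtain the first claim in a).

The measures $\nu_1^j$ are supported in $\{|y|\le C/T\}$. Thus for $\cF_1$ we can replace $\ell$ by $\sqrt R/T^2$ in the two summands which depend on $y$. This gives the second claim. Taylor's formula and the same bounds on the second moments give \eqref{mom}.

In the process generated by $\cF_i$, the jumps which come from the Gaussian part of $\nu_i^2$ arrive at a rate between $R/2$ and $R$. Each of them contains an independent Gaussian of covariance $\ell_0^2I$, in $x$ for $i=1$ and in $y$ for $i=2$. Their number $N_i$ before the exponential time is geometric, and $\mathbb P(N_i=N)\le CR^{-1}e^{-cN/R}$. We obtain b) by conditioning on $\min\{N_1,N_2\}$, or on $N_1$ in the case of $G_1$.

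The measure $G_1*G_1$ is the law of $X$ at the sum of two exponential times. With probability at least $c$, the number of Gaussians above is between $R/4$ and $4R$ and the rest of the displacement is at most $C\ell$. Conditionally on this, the density of the $x$ component near $0$ is at least $c/\ell^2$. Since $\ell_0^2/\ell^2=1/R$, we obtain c). \qed

\medskip

{\it Proof of Lemma \ref{loc}.} We begin with a comparison principle. Let $u$, $u'$ be solutions of the two membranes problem \eqref{PF} with data $Z_i$, $Z_i'$, all of polynomial growth. Let $\Phi$ be as above, centered at any point $z_0$. We claim that for $k>0$
\begin{equation}\label{comp}
Z_i-Z_i'\le k\Phi\quad(i=1,2)\qquad\Longrightarrow\qquad u_i-u_i'\le2k\Phi\quad(i=1,2).
\end{equation}
Indeed, assume that $k'=\max_i\sup(u_i-u_i')/\Phi$ is positive. We write both solutions in the form \eqref{fix}, with $\cF_i$ in place of $\cL_i$. The right sides of \eqref{fix} are monotone in $(Y_1,Y_2)$ and commute with the addition of constants. Hence $(1+N_0)k'\le k+(N_0+\frac12)k'$, which is \eqref{comp}.

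For a) we compare $u$ with the constant solution which has the data $Z_i(z_0)$. By \eqref{DZ} we can take $k=CM\ell$. The estimate for $W_i$ follows from $\int\Phi\,dG_i\le8$.

For b), let $\beta$ be the right endpoint of the interval, and let $z_0\in B_\rho(z)$. We compare $u(\cdot+h\xi)-\beta h$ with $u$, for small $h>0$. We can take $k$ equal to $h$ times a negligible quantity. The left endpoint is treated in the same way.

For c), assume first that $Z\ge c$. Then $u_1-u_2\ge W>0$ in $B_{\rho+3\ell_*}(z)$, so there is no contact in this ball. We stop the processes at the contact set, where $U_i\le-W$, and find that the $U_i$ are negligible in $B_{\rho+\ell_*}(z)$. Thus $\eta*u_i-\eta*G_iZ_i$ is negligible in $C^1(B_\rho(z))$.

Assume now that $Z\le-c$, and let
$$\bar u=(2-\cF_1-\cF_2)^{-1}(Z_1+Z_2),\qquad\bar\mu=(1-\cF_1)\bar u-Z_1.$$
By \eqref{DZ} and Lemma \ref{res} b), $|D^2\bar u|\le CM(\ell^{-1}+T(\delta R)^{-1})$ in $B_L$. Hence in $B_{L/2}$
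$$|\cF_1\bar u|\le CM\Big(\ell+\frac{L^2}{\delta T}\Big),$$
which is tiny. It follows that $\bar\mu=-Z/2+o(1)>0$ in $B_{\rho+3\ell_*}(z)$. The pair $(\bar u,\bar u)$ solves the two membranes problem with contact force $\bar\mu^+$ and data $Z_1-\bar\mu^-$, $Z_2+\bar\mu^-$. These data agree with the $Z_i$ in $B_{\rho+3\ell_*}(z)$. By \eqref{comp}, $u_i-\bar u$ is negligible in $B_{\rho+\ell_*}(z)$, and we conclude after convolving with $\eta$. \qed

\begin{thebibliography}{CDV}

\bibitem[CDS]{CDS} L. Caffarelli, D. De Silva, O. Savin, \emph{The two membranes problem for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 899--932.

\bibitem[CDV]{CDV} L. Caffarelli, L. Duque, H. Vivas, \emph{The two membranes problem for fully nonlinear operators}, arXiv:1708.09420.

\bibitem[CRS]{CRS} L. Caffarelli, X. Ros-Oton, J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. 208 (2017), 1155--1211.

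\bibitem[CSS]{CSS} L. Caffarelli, S. Salsa, L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. 171 (2008), 425--461.

\bibitem[FR]{FR} X. Fern\'andez-Real, \emph{Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\bibitem[FRS]{FRS} A. Figalli, X. Ros-Oton, J. Serra, \emph{Regularity theory for nonlocal obstacle problems with critical and subcritical scaling}, arXiv:2306.16008.

\bibitem[NV]{NV} N. Nadirashvili, S. Vl\u adu\c t, \emph{Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013), 769--784.

\bibitem[RW]{RW} X. Ros-Oton, M. Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, arXiv:2403.07793.

\bibitem[S]{S} L. Silvestre, \emph{The two membranes problem}, Comm. Partial Differential Equations 30 (2005), 245--257.

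\bibitem[ST]{ST} N. Soave, S. Terracini, \emph{An anisotropic monotonicity formula, with applications to some segregation problems}, J. Eur. Math. Soc. 25 (2023).

\bibitem[VC]{VC} G. Vergara-Caffarelli, \emph{Regolarit\`a di un problema di disequazioni variazionali relativo a due membrane}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 50 (1971), 659--662.

\bibitem[V]{V} H. Vivas, \emph{$C^{2s}$ regularity for fully nonlinear nonlocal equations with bounded right hand side}, arXiv:1907.02455.

\end{thebibliography}

\end{document}
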